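\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\p}{\mathfrak p}
\newcommand{\dd}{\mathfrak d}
\newcommand{\ff}{\mathfrak f}
\newcommand{\oo}{\mathcal O}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}
\newcommand{\gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\rr}{\mathrm{R}}
\newcommand{\cl}{\mathrm{Cl}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{defn}[teo]{Definition}

\title{Steinitz classes of solvable extensions\\ with arbitrary ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
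\maketitle

\section*{Abstract}
For every number field $k$ and every finite solvable group $G$ we determine the Steinitz classes of all $G$-extensions of $k$, wildly ramified ones included. Once the completions at infinity and at the primes dividing $|G|$ are fixed, these classes form either the empty set or a coset of an explicit subgroup of the class group. The same holds for embedding problems with solvable kernel in an arbitrary finite group.

In particular we remove the tameness hypothesis from Cobbe's theorem on $C(l^n)\rtimes C(l)$, where $l$ is an odd prime. We also show that for every $l$-group of order greater than $l$ the Steinitz classes fail to form a group over some $k$, and that they can be subject to a Brauer--Manin obstruction.

\section*{Introduction}
In an extension $K/k$ of number fields, $\oo_K$ is a projective $\oo_k$-module. It is classified by its rank and by the class $\st(K/k)\in\cl(k)$ of its top exterior power, the \emph{Steinitz class}. For a finite group $G$ put
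\[\rr(k,G)=\{\st(K/k):\ \gal(K/k)\cong G\},\]
and let $\rr_t(k,G)$ be the subset coming from tame extensions. Write $W(k,k')$ for the image of the norm $\cl(k')\to\cl(k)$, and $W(k,m)=W(k,k(\zeta_m))$. For an odd prime $l$ and the nonabelian group $G=C(l^n)\rtimes C(l)$, $n\geq2$, Cobbe \cite{Cobbe} proved that
\begin{equation}\label{cobbe}
\rr_t(k,G)=W(k,l^{n-1})^{\frac{l-1}{2}l}.
\end{equation}

We drop both the tameness and the special shape of $G$. Theorem \ref{main} determines $\rr(k,G)$ for all $k$ and all solvable $G$. For $G$ of odd order the answer (Theorem \ref{odd}) is
\[\rr(k,G)=\bigcup_x\ \W(k,G)\prod_{\p\mid\,|G|}[\p]^{\delta(x_\p)/2}.\]
Here $\W(k,G)$ is the subgroup defined by Caputo and Cobbe \cite{CC}, $x=(x_\p)$ runs over the families of local Galois $G$-algebras which satisfy finitely many reciprocity laws, and $\delta$ is the exponent of the discriminant. For Cobbe's groups every family is allowed, and the classes of the primes above $l$ enter in a way made explicit in Theorem \ref{modular}. For an $l$-group, $\rr(k,G)$ is a group for all $k$ only if $|G|\leq l$ (Theorem \ref{notgroup}), and the reciprocity laws cannot be omitted in general (Proposition \ref{obstruction}). For nonsolvable $G$ we treat only the extensions containing a given one over which they are solvable. An unrestricted version would contain the inverse Galois problem.

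Most earlier work concerns tame extensions. The set $\rr_t(k,G)$ was shown to be a group for abelian $G$ by McCulloh \cite{Mc87}, for several families of odd order in \cite{Bruche}, \cite{Cobbe} and \cite{CC}, and by Agboola and McCulloh \cite{AM} when $|G|$ is prime to the class number and to the number of roots of unity of $k$. For cyclic groups, where wild ramification has also been considered, see \cite{Mc66}, \cite{Long71} and \cite{Long75}.

Demeio \cite{Demeio} has recently decided which completions a solvable extension can have. His theorem does not control the other ramified primes, on which the Steinitz class depends. In Section 2 we therefore prove a version in which these primes split in a given field. The induction from the top of the group follows Harpaz and Wittenberg \cite{HW}. The use of cyclic decomposition groups goes back to Scholz, Reichardt and Shafarevich. The idea of taking third differences of the obstruction and applying a lemma of Smith \cite{Smith} is Demeio's. No result of \cite{Demeio} is assumed.

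\section{Preliminary results}
Let $\Gamma$ and $\Gamma_L$ be the absolute Galois groups of $k$ and of a finite extension $L$, and let $\Gamma_v\subset\Gamma$ be a decomposition group at a place $v$. Cochains are continuous and normalized, and their coefficients are written additively. We put $X^\vee=\Hom(X,\Q/\Z)$.

Fix an integer $\nu$, and let $\mu$ be the group of roots of unity of order dividing a power of $\nu$. Let $T$ be a finite set of places containing those dividing $\nu\infty$, and let $\Gamma_T$ be the Galois group of the maximal extension unramified outside $T$. We have $H^3(\Gamma_T,\mu)=\bigoplus_{v\text{ real}}H^3(\Gamma_v,\mu)=0$ by \cite[I.4.10]{Milne}.

\begin{defn}
Let $\gamma\in Z^3(\Gamma_T,\mu)$, and let $\beta_v\in C^2(\Gamma_v,\mu)$ satisfy $d\beta_v=\gamma|_{\Gamma_v}$ for $v\in T$. Choose $\eta\in C^2(\Gamma_T,\mu)$ with $d\eta=\gamma$ and put
\[[\gamma;\beta_v]=\sum_{v\in T}\inv_v(\beta_v-\eta|_{\Gamma_v})\in\Q/\Z.\]
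If all the $\beta_v$ are zero we write $[\gamma]$.
\end{defn}

By the reciprocity law for the Brauer group this is independent of $\eta$. It does not change if we add to $T$ a place $v$ with $\beta_v$ inflated from the unramified quotient of $\Gamma_v$.

\begin{teo}[Poitou--Tate]\label{PT}
Let $M$ be a finite $\Gamma_T$-module killed by $\nu$, and let $M'=\Hom(M,\mu)$.
\begin{enumerate}
\item[(a)] The images of $H^1(\Gamma_T,M)$ and $H^1(\Gamma_T,M')$ in the sums over $v\in T$ of the local groups are exact annihilators of each other.
\item[(b)] The groups of classes in $H^2(\Gamma_T,M)$ and in $H^1(\Gamma_T,M')$ which are trivial at all $v\in T$ are in perfect duality. If $z$ and $a$ are cocycles with $z=dr_v$ and $a=dy_v$ on $\Gamma_v$, their pairing is $[z\cup a;r_v\cup a]=[z\cup a;z\cup y_v]$.
\end{enumerate}
\end{teo}
\begin{proof}
See \cite[I.4.10]{Milne} and the description of the pairing in the same section.
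\end{proof}

For a prime $l$ we fix $\zeta_l$ and use it to identify the groups $\mu_l$, $\F_l$ and $\frac1l\Z/\Z$. Let $v\nmid l\infty$ and $\mu_{2l}\subset k_v$. Let $\varphi_v$ be a Frobenius lift, and $\tau_v$ an inertia element multiplying the $l$-th roots of a uniformizer by $\zeta_l$. The formula for the tame symbol says that, for $\chi,\chi':\Gamma_v\to\F_l$ and with a universal sign,
\begin{equation}\label{tame}
\inv_v(\chi\cup\chi')=\pm\big(\chi(\tau_v)\chi'(\varphi_v)-\chi(\varphi_v)\chi'(\tau_v)\big).
\end{equation}

Now let $1\to A\to\bar E\to\Delta\to1$ be an extension of finite groups, where $A$ is an elementary abelian $l$-group and $\Delta$ acts on $\mu_m$.

\begin{lemma}\label{homology}
The group $H_2(A,\Z)$ equals $\wedge^2A$, and $H_3(A,\Z)$ is generated by $\wedge^3A$ and the homology of the subgroups of order $l$. For $j=2,3$, a class in $H^j(A,\mu_m)$ which vanishes on $H_j(A,\Z)$ becomes zero in $H^j(A,\mu_{ml})$.
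\end{lemma}
\begin{proof}
Write $A=\prod C_i$, with coordinates $\alpha_i:A\to\F_l$. By the K\"unneth formula $H_2=\wedge^2A$, and $H_3$ is the sum of $\wedge^3A$, the $H_3(C_i)$ and the groups $\mathrm{Tor}(C_i,C_{i'})$, $i<i'$. The product of $\alpha_i$ with the Bockstein of $\alpha_{i'}$ vanishes on $C_i$ and $C_{i'}$ but not on their diagonal. So the diagonal accounts for $\mathrm{Tor}(C_i,C_{i'})$. A class as in the last assertion lies in $\mathrm{Ext}(H_{j-1}(A,\Z),\mu_m)$. It dies because $H_{j-1}(A,\Z)$ is killed by $l$ and $\mu_m=l\mu_{ml}$.
\end{proof}

Let $F^p$ consist, in degree $q$, of the cochains in $C^q(\bar E,\mu_m)$ which vanish whenever $q-p+1$ arguments lie in $A$. Thus $F^1$ is the kernel of restriction to $A$. By \cite[Chapter II]{HS},
\begin{equation}\label{HS}
H^{p+q}(F^p/F^{p+1})=C^p(\Delta,H^q(A,\mu_m)),
\end{equation}
compatibly with coboundaries and cup products. A $3$-cocycle in $F^{3-j}$ therefore defines an element of $Z^{3-j}(\Delta,\Hom(\wedge^jA,\mu_m))$, which we call its \emph{leading term}.

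On $A^j\rtimes\bar E$ the coordinates $a_1,\dots,a_j$ are $1$-cocycles. For $J\subseteq\{1,\dots,j\}$ let $p_J$ be the homomorphism $(a_1,\dots,a_j;g)\mapsto(\sum_{i\in J}a_i)g$ to $\bar E$.

\begin{lemma}\label{difference}
Let $1\leq j\leq3$, and let $\gamma\in F^{3-j}$ be a $3$-cocycle with leading term $c$. Then
\[\sum_J(-1)^{j-|J|}p_J^*\gamma=\pm\, c\cup a_1\cup\dots\cup a_j+dh,\]
where $h$ vanishes on each subgroup $a_i=0$, and also on $A^j\times A$ if $j\leq2$.
\end{lemma}
\begin{proof}
Let $\rho_i$ be the endomorphism which sets $a_i=0$. The cochains vanishing on all the subgroups $a_i=0$ form the image $K$ of the idempotent $\prod(1-\rho_i^*)$. This idempotent respects the filtration defined by the normal subgroup $A^j\times A$. By the K\"unneth formula, the summand it cuts out of $H^q(A^j\times A,\mu_m)$ is $0$ for $q<j$ and $\Hom(A^{\otimes j},\mu_m)$ for $q=j$. By \eqref{HS}, $H^3(F^{3-j}K)$ thus injects into $C^{3-j}(\Delta,\Hom(A^{\otimes j},\mu_m))$. The alternating sum and the cup product both lie in $F^{3-j}K$. Evaluating on the cycles $y_1\times\dots\times y_j$, $y_i\in A$, we see that both have image $c$, up to sign.
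\end{proof}

The sign depends only on $j$, and we absorb it into the leading term. The last lemma is a special case of one due to Smith \cite{Smith}; see also \cite{Demeio}.

\begin{lemma}\label{smith}
Let $Y$ be a finite abelian group. For large $M$ there is a matrix $(\xi_{ij})\in Y^{M\times M}$ such that every matrix of the form $(\xi_{ij}+y_i+y'_j)$ has a zero entry.
\end{lemma}
\begin{proof}
A random matrix fails with probability at most $|Y|^{2M}(1-1/|Y|)^{M^2}$.
\end{proof}

\section{Some embedding problems}
Let $L/k$ be a finite Galois extension with group $\Delta$, and let
\[1\to N\to E\to\Delta\to1\]
be an extension with $N$ finite and solvable. Put $\nu=|N|^2$ and assume that $\mu_{|N|^3}\subset L$. Let $S$ be a finite set of places containing those which divide $\nu\infty$ or ramify in $L$. For $v\in S$ let $x_v:\Gamma_v\to E$ lift $\Gamma_v\to\Delta$. A place outside $S$ will be called \emph{split} if it splits completely in $L$. We assume that
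\begin{equation}\label{O}
[d\beta;x_v^*\beta]=0\quad\text{for all $\beta\in C^2(E,\mu_\nu)$ with $d\beta$ inflated from $\Delta$.}
\end{equation}
In this section we solve the embedding problem with the local behaviour $x_v$, allowing new ramification only at split places. The work consists in solving its top layer so that \eqref{O} is preserved.

Suppose that $N\neq1$. Adding to $S$ some places with unramified lifts $x_v$, we may assume that the primes above $S$ generate $\cl(L)$. Choose $H\subsetneq N$ normal in $E$ and maximal with these properties. Put $\bar E=E/H$, $A=N/H$ and $m=|H|^2$. Then $A$ is a simple module over $\Lambda=\F_l[\Delta]$ for some prime $l$, possibly $2$, and $ml^2\mid\nu$.

Choose a finite set $\Sigma$ of split places such that the Frobenius elements of the primes above them generate the Galois group of the maximal abelian extension of $L$ of exponent $l$ unramified outside $S$.

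\begin{lemma}\label{inflated}
Let $\epsilon\in C^1(\Gamma_{S\cup\Sigma},A')$ vanish on $\Gamma_v$ for $v\in\Sigma$. If $d\epsilon$ is inflated from $\Delta$, then so is $\epsilon$.
\end{lemma}
\begin{proof}
We have $d\epsilon(g,h)=0$ if $g$ or $h$ lies in $\Gamma_L$. So $\epsilon|_{\Gamma_L}$ is an equivariant homomorphism, and $\epsilon(hg)=\epsilon(h)+\epsilon(g)$ for $h\in\Gamma_L$. This homomorphism kills all decomposition groups above $\Sigma$, hence is zero.
\end{proof}

To keep track of conjugations at $S$, let $\tilde\Gamma$ be the free profinite product of $\Gamma$ and the free group on symbols $g_v$, $v\in S$. It acts on all modules through the retraction $g_v\mapsto1$. Put $D_v=g_v\Gamma_vg_v^{-1}$ for $v\in S$ and $D_v=\Gamma_v$ otherwise, and identify $D_v$ with $\Gamma_v$ by the retraction. A free factor does not change cohomology in degrees $\geq2$ \cite[IV.1]{NSW}. So the symbol $[\gamma;\beta_v]$ is defined in the same way for $\tilde\Gamma$ and the $D_v$.

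A $1$-cocycle on $\tilde\Gamma$ is \emph{admissible} if it vanishes on $D_v$ for $v\in S$ and ramifies outside $S$ only at split places. Let $\X$ be the set of homomorphisms $\psi:\tilde\Gamma\to\bar E$ over $\Delta$ which equal $x_v$ modulo $H$ on $D_v$ for $v\in S$ and ramify outside $S$ only at split places. Admissible cocycles $a$ with values in $A$ act on $\X$ by $\psi\mapsto a\psi$.

\begin{lemma}
The set $\X$ is not empty.
\end{lemma}
\begin{proof}
A normalized set-theoretic section of $\bar E\to\Delta$ gives $r\in C^1(\bar E,A)$ with $r(yg)=y+r(g)$ for $y\in A$, and $-dr$ is the inflated extension cocycle. For $\alpha\in Z^1(\Delta,A')$, condition \eqref{O} for $\beta=r\cup\alpha$ reads
\[[dr\cup\alpha;x_v^*r\cup\alpha]=0.\]
A class in $H^1(\Gamma_S,A')$ which is trivial at $S$ comes from $\Delta$, by our assumption on $\cl(L)$. So $dr$ is trivial on $\Gamma_S$ by Theorem \ref{PT}(b), and there is a lift $\psi:\Gamma_S\to\bar E$.

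Write $x_v=a_v\psi$ modulo $H$. With $\eta=\psi^*\beta$, the displayed equation becomes $\sum_{v\in S}\inv_v(a_v\cup\alpha)=0$. By Theorem \ref{PT}(a) and Lemma \ref{inflated}, the classes of the $a_v$ come from some $a\in Z^1(\Gamma_{S\cup\Sigma},A)$. Then $a\psi$ is conjugate under $A$ to $x_v$ modulo $H$ at each $v\in S$, and we send $g_v$ to a conjugating element.
\end{proof}

Let $\beta\in C^2(E,\mu_\nu)$ be such that $d\beta$ is inflated from $\bar E$ and lies in $F^1$. For $\psi\in\X$ put
\[o_\beta(\psi)=[\psi^*d\beta;\beta_v],\qquad\beta_v=x_v^*\beta\text{ for }v\in S,\quad\beta_v=0\text{ for $v$ split}.\]
If $\theta$ is such a cochain and is itself inflated from $\bar E$, then
\begin{equation}\label{theta}
o_\theta(\psi)=-\sum_{v\text{ split}}\inv_v(\psi^*\theta).
\end{equation}
Let $\B_2$ be the group of these $\beta$ which have values in $\mu_{ml}$, and let $c_\beta\in Z^1(\Delta,\Hom(\wedge^2A,\mu_l))$ be the leading term of $d\beta$. For admissible $a,a'$, Lemma \ref{difference} gives
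\begin{equation}\label{second}
o_\beta((a+a')\psi)-o_\beta(a\psi)-o_\beta(a'\psi)+o_\beta(\psi)=[c_\beta\cup a\cup a'],
\end{equation}
since the $\beta_v$ cancel and $h$ pulls back to zero on every $D_v$ involved.

Let $\B_1\subseteq\B_2$ be defined by $c_\beta=0$. For $\beta\in\B_1$, Lemma \ref{homology} and \eqref{HS} give $\theta\in F^1C^2(\bar E,\mu_\nu)$ with $d(\beta-\theta)\in F^2$. Let $z_\beta\in Z^2(\Delta,A')$ be the leading term of this cocycle. As $o_\theta=0$ by \eqref{theta}, we get in the same way
\begin{equation}\label{first}
o_\beta(a\psi)-o_\beta(\psi)=[z_\beta\cup a].
\end{equation}
We will twice use the following remark: a coset in a finite abelian group contains $0$ if every character which is constant on it vanishes on it.

\begin{lemma}\label{linear}
There is $\psi_0\in\X$ with $o_\beta(\psi_0)=0$ for all $\beta\in\B_1$.
\end{lemma}
\begin{proof}
By \eqref{first} the characters $\beta\mapsto o_\beta(\psi)$, $\psi\in\X$, form a coset in $\B_1^\vee$. So suppose that $z=z_\beta$ satisfies $[z\cup a]=0$ for all admissible $a$. We must show that $o_\beta=0$.

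First let $a$ be unramified outside $S$, and write $z\cup a=d\eta$. The standard homotopy for conjugation by $g_v$ shows that $\eta|_{\Gamma_v}-\eta|_{D_v}$ equals $z\cup a(g_v)$ up to a coboundary; its other terms vanish because $g_v$ maps to $1$ in $\Delta$. Hence
\[0=[z\cup a]=\sum_{v\in S}\inv_v(z\cup a(g_v)-\eta|_{\Gamma_v}).\]
We may take $a|_\Gamma=0$ and any $a(g_v)\in A^{\Gamma_v}$, so $z$ is trivial at every $v\in S$ by local duality. We may also take for $a|_\Gamma$ any cocycle on $\Gamma_S$ whose class is trivial at $S$. So $z=d\epsilon$ on $\Gamma_S$ by Theorem \ref{PT}(b).

Now allow $a$ to ramify at $\Sigma$. Then $0=[z\cup a]=-\sum_{v\in\Sigma}\inv_v(\epsilon\cup a)$. By Theorem \ref{PT}(a), some cocycle on $\Gamma_{S\cup\Sigma}$ agrees with $\epsilon$ at $\Sigma$. By Lemma \ref{inflated}, $z$ is a coboundary on $\Delta$. By \eqref{HS} there is then $\theta\in F^1C^2(\bar E,\mu_\nu)$ with $d(\beta-\theta)$ inflated from $\Delta$. Thus $o_\beta=o_{\beta-\theta}=0$ by \eqref{O}.
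\end{proof}

Fix an ideal $\mathfrak m_0$ of $\oo_L$, supported above $S$, such that elements congruent to $1$ modulo $\mathfrak m_0$ are local $l$-th powers above $S$. Note that $L$ is totally imaginary. An \emph{auxiliary prime} is an element $t\equiv1\pmod{\mathfrak m_0}$ of $\oo_L$ generating a prime above a split place $v(t)$. When we use $t$, we take for $\Gamma_{v(t)}$ a decomposition group above $(t)$, with fixed elements $\tau_t,\varphi_t$ as in \eqref{tame}. Auxiliary primes used together will lie above distinct places.

By Shapiro's lemma, the Kummer character $\chi_t:\Gamma_L\to\F_l$ of $t$ gives an admissible cocycle $a_t$ with values in $\Lambda$, such that
\[a_t(g)=\sum_{\sigma\in\Delta}\chi_t(\sigma^{-1}g\sigma)\,\sigma\qquad(g\in\Gamma_L).\]
It ramifies only at $v(t)$, and $a_t(\tau_t)=1$. At another split place $v$, the value $a_t(\varphi_v)$ depends only on $t$ modulo the primes above $v$, and every element of $\Lambda$ arises from some residue class. For $y\in A$ we get an admissible cocycle $a_ty$ with values in $A$. Put $\lambda(t,t')=a_{t'}(\varphi_t)$.

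\begin{lemma}\label{linking}
Let $\lambda(t,t')=\sum\lambda_\sigma\sigma$, let $y,y'\in A$, and let $\kappa:\Delta\to\F_l^\times$ be the cyclotomic character. Then:
\begin{enumerate}
\item[(a)] $\lambda(t',t)=\sum\lambda_\sigma\kappa(\sigma)\sigma^{-1}$;
\item[(b)] $[c_\beta\cup a_ty\cup a_{t'}y']=\pm\sum\lambda_\sigma\,c_\beta(\sigma)(y,\sigma y')$ for $\beta\in\B_2$, with a universal sign;
\item[(c)] $[z_\beta\cup a_ty]=0$ for $\beta\in\B_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a bilinear map $\phi:\Lambda\times\Lambda\to\mu_l$ we have $d\phi\cup a_t\cup a_{t'}=d(\phi(a_t\cup a_{t'}))$. So by \eqref{tame}
\[[d\phi\cup a_t\cup a_{t'}]=\mp\big(\phi(1,\lambda(t,t'))-\phi(\lambda(t',t),1)\big).\]
Further, $\phi(1,\sigma)-\kappa(\sigma)\phi(\sigma^{-1},1)=-d\phi(\sigma)(1,\sigma)$. For invariant $\phi$ the linear form $\phi(\cdot,1)$ is arbitrary, which gives (a). The module of bilinear maps is free over $\Lambda$, so the pullback of $c_\beta$ along $y$ and $y'$ has the form $d\phi$. This gives (b). Similarly $z_\beta\cup a_ty=d(\epsilon\cup a_t)$ with $\epsilon\in C^1(\Delta,\Lambda')$. The cochain $\epsilon\cup a_t$ vanishes at $S$ and at split places, which gives (c).
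\end{proof}

Call a set of auxiliary primes \emph{large} if, for every ideal $\mathfrak a$ of $\oo_k$ prime to some finite exceptional set, every invertible class modulo $\mathfrak a\oo_L$ contains elements of the set generating infinitely many primes. For instance, the auxiliary primes in an invertible class modulo an ideal prime to $S$ form a large set.

\begin{lemma}\label{large}
\begin{enumerate}
\item[(a)] If a large set is divided into finitely many parts, one of the parts is large.
\item[(b)] Let $t$ be an auxiliary prime, let $\Omega/L$ be finite, Galois and unramified at $t$, and let $g\in[\Gamma_L,\Gamma_L]$. Let $\mathfrak m$ be an ideal prime to $t$. The auxiliary primes $t'\equiv t\pmod{\mathfrak m}$ with $\varphi_{t'}$ conjugate to $g\varphi_t$ in $\gal(\Omega/L)$ form a large set.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Suppose that $P\cup P'$ is large and $P$ is not. Then $P$ gives only finitely many primes in some class modulo an ideal $\mathfrak a$ prime to the exceptional set. By the Chinese remainder theorem $P'$ is large, once the divisors of $\mathfrak a$ are declared exceptional.

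(b) We may assume that $\mathfrak m$ is divisible by $\mathfrak m_0$ and by the conductor of the maximal abelian subextension of $\Omega/L$. Let $\mathfrak a$ be prime to $\mathfrak m$, and let $t_1\equiv t\pmod{\mathfrak m}$ lie in a given invertible class modulo $\mathfrak a$. The Artin symbol of $(t_1)$ in the ray class field modulo $\mathfrak{ma}$ agrees with $g\varphi_t$ on the intersection of this field with $\Omega$. Apply Chebotarev's theorem to the compositum, keeping only the primes above split places.
\end{proof}

We call $\psi\in\X$ \emph{balanced} if $\psi(\Gamma_v)$ is cyclic for every split $v$ and $o_\beta(\psi)=0$ for all $\beta\in\B_2$. Let $y_1,\dots,y_r$ be a list of the nonzero elements of $A$, followed by a second copy of the same list.

\begin{lemma}\label{balance}
Let $\psi\in\X$ satisfy $o_\beta(\psi)=0$ for $\beta\in\B_1$. Let $P_1,\dots,P_r$ be large sets of auxiliary primes, above places where $\psi$ is unramified. Suppose that for all $t_i\in P_i$, with $u=\sum a_{t_i}y_i$, the homomorphism $u\psi$ kills $\varphi_v$ at each split place where $\psi$ ramifies. Then the $t_i$ can be chosen, away from any finite set of places, so that $u\psi$ is balanced.
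\end{lemma}
\begin{proof}
By Lemma \ref{large}(a) we may assume that, for $t\in P_i$, the element $((a_ty_i)\psi)(\varphi_t)$ and the values $o_\beta((a_ty_i)\psi)$ depend only on $i$. Choosing the $t_i$ one after another, we can prescribe all the $\lambda(t_i,t_j)$, $i<j$, arbitrarily. Let $f_i\in A/\langle y_i\rangle$ be the class of $(u\psi)(\varphi_{t_i})$. By \eqref{second} and Lemma \ref{linking}, the element
\[\big((f_i)_i,\ \beta\mapsto o_\beta(u\psi)\big)\in\prod_iA/\langle y_i\rangle\times\B_2^\vee\]
is an affine function of these $\lambda(t_i,t_j)$. We need it to take the value $0$.

Suppose that a character $\sum\phi_i(f_i)+o_\beta(u\psi)$ is constant, where $\phi_i:A\to\F_l$ kills $y_i$. Vary the coefficient of $1\in\Delta$ in $\lambda(t_i,t_j)$. Since $c_\beta(1)=0$, we get $\phi_i(y_j)+\phi_j(y_i)=0$, and this also holds for $i=j$. Therefore $\phi_i=\omega(y_i,\cdot)$ for an alternating bilinear form $\omega$ on $A$.

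Choose $\theta\in C^2(\bar E,\mu_l)$ which is bilinear on $A$, with $\theta(y,y')-\theta(y',y)=\mp\omega(y,y')$. Then $\theta\in\B_2$, and $o_\theta(u\psi)=\sum\omega(y_i,f_i)$ by \eqref{tame} and \eqref{theta}. So our character is $o_{\beta+\theta}(u\psi)$. Every pair of nonzero elements of $A$ occurs as $(y_i,y_j)$ with $i<j$, so its constancy and Lemma \ref{linking}(b) force $c_{\beta+\theta}=0$. By \eqref{first} and Lemma \ref{linking}(c), its value is $o_{\beta+\theta}(\psi)=0$.
\end{proof}

Let $l^b$ be the $l$-part of $l|N|$, so that $b\geq2$ and $\mu_{ml^{b+1}}\subset L$. At a split place, a homomorphism $\Gamma_v\to A$ with cyclic image has a lift $\tilde y^{\chi}$ to $N$, where $\tilde y$ has $l$-power order and $\chi:\Gamma_v\to\Z/l^b$ is a character. Fix one such lift for each of these homomorphisms, taking $\chi$ unramified if the homomorphism is. A balanced $\psi$ now has lifts $x_v$ at the split places too, and we put
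\[O_\beta(\psi)=[\psi^*d\beta;x_v^*\beta]\]
whenever $d\beta$ is inflated from $\bar E$. This is zero if $\beta$ itself is inflated from $\bar E$. A $2$-cocycle on $\Z/l^b$ with values in $\mu_{ml}$ is a coboundary in $\mu_{ml^{b+1}}$, so its pullback by $\chi$ has invariant zero. Hence $O_\beta(\psi)=o_\beta(\psi)=0$ for $\beta\in\B_2$.

Let $\B$ be the group of $\beta\in C^2(E,\mu_m)$ with $d\beta$ inflated from $\bar E$. Let $\B_3\subseteq\B$ be the subgroup on which $d\beta$ vanishes on $H_3(C,\Z)$ for all subgroups $C\subseteq A$ of order $l$.

\begin{lemma}\label{cubic}
There is a balanced $\psi$ such that $O_\beta(\psi)=0$ for all $\beta\in\B_3$ and every subgroup of $A$ of order $l$ is the inertia group of $\psi$ at some split place.
\end{lemma}
\begin{proof}
For $\beta\in\B_3$ the leading term of $d\beta\in F^0$ is an invariant trilinear form $\Theta_\beta$. If $\Theta_\beta=0$, then by Lemma \ref{homology} we have $\beta-\theta\in\B_2$ for some $\theta$ inflated from $\bar E$. So, for balanced $\psi$, the character $O(\psi):\beta\mapsto O_\beta(\psi)$ lies in the group $Y$ of characters of $\B_3$ which depend only on $\Theta_\beta$. Since $A=\Lambda y_1$ and $\Theta_\beta$ is invariant, every element of $Y$ has the form $\beta\mapsto\Theta_\beta(\xi\otimes y_1)$ with $\xi\in A\otimes A$. Take $M$ as in Lemma \ref{smith}.

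Let $\psi_0$ be as in Lemma \ref{linear}, and let $T_0$ be the set of split places where it ramifies. By Lemma \ref{large}(a) there is a family of auxiliary primes $p_0,\dots,p_M,q_0,\dots,q_M$ such that, for distinct members $p,p'$:
\begin{itemize}
\item $\lambda(p,p')=0$, and $a_p$ vanishes at $T_0$;
\item $f=((a_py_1)\psi_0)(\varphi_p)$ and the $o_\beta((a_py_1)\psi_0)$, $\beta\in\B_2$, do not depend on $p$.
\end{itemize}
Let $T_1$ be the set of places below them, and put $\psi_{ij}=(a_{p_i}y_1+a_{q_j}y_1)\psi_0$.

Choose $\rho,\rho_v\in\Lambda$ with $\rho y_1=-f$ and $\rho_vy_1=-\psi_0(\varphi_v)$ for $v\in T_0$. We impose congruence conditions at $T_0\cup T_1$ on $t_1,\dots,t_r$. We require $a_{t_1}(\varphi_v)=\rho_v$ on $T_0$ and $a_{t_1}(\varphi_p)=\rho$ for all members $p$, and that the other $a_{t_h}$ vanish at $T_0\cup T_1$. By Lemma \ref{linking}(c), Lemma \ref{balance} applies to $\psi_{00}$, and it gives $u=\sum a_{t_h}y_h$ with $u\psi_{00}$ balanced. Then every $u\psi_{ij}$ is balanced. Indeed, by \eqref{second} and Lemma \ref{linking}, the conditions to be checked do not depend on $i,j$.

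For $1\leq i,j\leq M$ put $\alpha_i=(a_{p_i}-a_{p_0})y_1$ and $\alpha'_j=(a_{q_j}-a_{q_0})y_1$. The cocycle $(a_{p_i}-a_{p_0})\cup(a_{q_j}-a_{q_0})$ has values in the free module $\Lambda\otimes\Lambda$ and vanishes at $S\cup T_1$. By Shapiro's lemma, Kummer theory and our assumption on $\cl(L)$, it is the coboundary of a cochain unramified outside $S\cup T_1$. So $\alpha_i\cup\alpha'_j=d\epsilon_{ij}$ for such a cochain $\epsilon_{ij}$ with values in $A\otimes A$. On $\Gamma_L$ we have
\[\epsilon_{ij}(gg')=\epsilon_{ij}(g)+\epsilon_{ij}(g')-\alpha_i(g)\otimes\alpha'_j(g').\]
Thus $\epsilon_{ij}$ is additive and invariant under conjugation on the common kernel of $\alpha_i$ and $\alpha'_j$ in $\Gamma_L$, and
\[\epsilon_{ij}([g,g'])=\alpha_i(g')\otimes\alpha'_j(g)-\alpha_i(g)\otimes\alpha'_j(g').\]
The inertia groups above $T_1$ show that $(\alpha_i,\alpha'_j)_{i,j}:\Gamma_L\to A^{2M}$ is onto. So every matrix over $A\otimes A$ equals $(\epsilon_{ij}(g))$ for some $g\in[\Gamma_L,\Gamma_L]$.

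Fix such a $g$. By Lemma \ref{linking}(a), all $\alpha_i$ and $\alpha'_j$ vanish at auxiliary primes satisfying our congruence conditions. By Lemmas \ref{large}(b) and \ref{balance} we find new primes $t'_h$, satisfying the same congruence conditions, such that with $u'=\sum a_{t'_h}y_h$ all the $u'\psi_{ij}$ are balanced and
\[\epsilon_{ij}(\varphi_{t'_1})=\epsilon_{ij}(\varphi_{t_1})+\epsilon_{ij}(g),\qquad\epsilon_{ij}(\varphi_{t'_h})=\epsilon_{ij}(\varphi_{t_h})\quad(h>1).\]

Consider the third difference of $O_\beta$ at $u\psi_{00}$ in the directions $\alpha_i$, $\alpha'_j$ and $u'-u$. At every place involved, $\alpha_i$ or $\alpha'_j$ vanishes on $D_v$. So the local cochains cancel in pairs, and the cochain $h$ of Lemma \ref{difference} pulls back to zero on $D_v$. The third difference is therefore
\[[\Theta_\beta(\alpha_i\cup\alpha'_j\cup(u'-u))]=-\sum_v\inv_v\Theta_\beta(\epsilon_{ij}\cup(u'-u))=\pm\Theta_\beta(\epsilon_{ij}(g)\otimes y_1).\]
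Here we used \eqref{tame} and the vanishing of $u'-u$ at $S\cup T_0\cup T_1$. It follows that
\[O(u'\psi_{ij})=\xi_{ij}+O(u'\psi_{i0})+O(u'\psi_{0j})-O(u'\psi_{00}),\]
where the matrix $(\xi_{ij})\in Y^{M\times M}$ depends only on $u$ and $g$, and can be prescribed by the choice of $g$. By Lemma \ref{smith} we can ensure that some $O(u'\psi_{ij})$ is zero. The inertia group of $u'\psi_{ij}$ at $t'_h$ is $\langle y_h\rangle$.
\end{proof}

\begin{lemma}\label{framing}
For $\psi$ as in Lemma \ref{cubic}, the lifts $x_v$ at the ramified split places can be changed so that $O_\beta(\psi)=0$ for all $\beta\in\B$.
\end{lemma}
\begin{proof}
Let $C\subseteq A$ have order $l$, and let $x_v=\tilde y^\chi$ be the lift at a split place with inertia group $C$. Let $e_0,e_1:\Z/l^b\to\F_l$ be the first two digits in base $l$. The cocycle $d(e_0\cup e_1)$ is the product of $e_0$ and the carry cocycle. It is inflated from $C$ and generates $H^3(C,\mu_{ml})$. So the pullback of $\beta\in\B$ to $\Z/l^b$ is the sum of $j_C(\beta)\,e_0\cup e_1$, a cochain inflated from $C$, and a cocycle. Here $j_C(\beta)\in\F_l$ is the class of $d\beta$ on $C$.

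Replace $\chi$ by $\chi+l\chi'$ with $\chi'$ unramified. This does not affect $\psi$, and by \eqref{tame} it changes $O_\beta(\psi)$ by $\pm j_C(\beta)\chi(\tau_v)\chi'(\varphi_v)$. We can thus add any combination of the $j_C$ to the character $\beta\mapsto O_\beta(\psi)$. This character is itself such a combination, since it vanishes on $\B_3=\bigcap\ker j_C$.
\end{proof}

\begin{teo}\label{embedding}
If \eqref{O} holds, there is a surjection $\pi:\Gamma\to E$ over $\Delta$ which is conjugate under $N$ to $x_v$ at each $v\in S$ and which ramifies outside $S$ only at places splitting completely in $L$.
\end{teo}
\begin{proof}
We use induction on $|N|$, the case $N=1$ being trivial. Take $\psi$ and its lifts from Lemma \ref{framing}, and let $T$ consist of $S$ and the places where $\psi$ ramifies. The restriction $\psi|_\Gamma$ is onto $\bar E$, because its inertia groups generate a group containing $A$.

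For $v\in S$ lift $\psi(g_v)$ to $n_v\in N$. Then $n_v^{-1}x_vn_v$ lifts $\psi|_{\Gamma_v}$. This replacement does not change $O_\beta(\psi)$. Indeed, its local terms are the invariants of the pullbacks of the cocycle $\beta-\eta$ on $E\times_{\bar E}\tilde\Gamma$, and we have only conjugated by $(n_v,g_v)$.

So \eqref{O} holds for $1\to H\to E\to\bar E\to1$, the field cut out by $\psi|_\Gamma$, and the set $T$. This field contains $L$, and the induction hypothesis gives $\pi$.
\end{proof}

\section{Extensions with prescribed completions}
Let $G$ be any finite group and $N\neq1$ a solvable normal subgroup. Let $\Gamma\to G/N$ be a surjection, cutting out a field $k_1$. Let $S$ be a finite set of places containing those which divide $|N|\infty$ or ramify in $k_1$. A \emph{local point} at $v$ is a lift $\Gamma_v\to G$ of the given map. Fix local points $x=(x_v)_{v\in S}$, with no restriction on their ramification. A \emph{solution} is a surjective lift $\pi:\Gamma\to G$ which is conjugate under $N$ to $x_v$ at each $v\in S$.

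In this section we compute the set $\rr(x)$ of Steinitz classes of solutions. If $G$ is solvable and $N=G$, then $\rr(k,G)$ is the union of the finitely many sets $\rr(x)$. For $v\notin S$ we let $x_v$ be any unramified local point.

We first express the Steinitz class by local terms, using Fr\"ohlich's idelic discriminant \cite{Frohlich}. Let $U_v$ be the local unit group, with $U_v=k_v^\times$ at infinity. For a local point $z$ let $\dd(z)\in k_v^\times/U_v^2$ be the discriminant of the corresponding Galois $G$-algebra, and at finite places let $\delta(z)$ be its valuation. Choose a finite set $S'\supseteq S$ containing the primes above $2$ and generators of $\cl(k)$. With $J_k$ the idele group, put
\[C=J_k\Big/k^\times\prod_{v\in S'}U_v^2\prod_{v\notin S'}U_v.\]
This is a finite group, and squaring ideles induces a homomorphism $\iota:\cl(k)\to C$.

\begin{lemma}\label{iota}
The map $\iota$ is injective. If $\pi$ cuts out $K$, then $\iota(\st(K/k))=\prod_v\dd(\pi|_{\Gamma_v})$.
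\end{lemma}
\begin{proof}
Suppose that $y^2=au$, with $y\in J_k$, $a\in k^\times$ and $u$ in the product of unit groups above. Then $k(\sqrt a)/k$ is unramified and split at $S'$, so it is trivial. Hence $y/\sqrt a$ is a unit idele. If $a$ is instead the discriminant of a $k$-basis of $K$, then $\dd(\pi|_{\Gamma_v})=ay_v^2$ for an idele $y$ representing $\st(K/k)$.
\end{proof}

Let $L$ be the compositum of $k_1(\zeta_{|N|^3})$ and the class field of $C$. Put $\Delta=\gal(L/k)$, $\nu=|N|^2$, $E=G\times_{G/N}\Delta$ and $\E=G\times_{G/N}\Gamma_{S'}$. For each of the finitely many $\beta$ occurring in \eqref{O}, choose $\eta\in C^2(\Gamma_{S'},\mu)$ with $d\eta=d\beta$. The classes of the cocycles $\beta-\eta$ generate a finite group $B\subseteq H^2(\E,\mu)$. A local point $z$ is also a map $\Gamma_v\to\E$. We put $b(z)=\inv_v(z^*b)$ and
\[w(z)=\big(\dd(z),\ b\mapsto b(z)\big)\in C\times B^\vee,\]
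writing the last group additively. Note that $w(z)=0$ if $v\notin S'$ and $z$ is unramified.

\begin{defn}
Let $V\subseteq C\times B^\vee$ be generated by the differences $w(z)-w(z')$, where $z,z'$ are local points at the same place outside $S$. We call $x$ \emph{unobstructed} if $\sum_vb(x_v)=0$ for every $b\in B$ which is constant on the local points at each place outside $S$.
\end{defn}

To compute $V$ we use residues, as in the work of Loughran and Santens \cite{LS}. Put $e=|N|$. For a homomorphism $s:\mu_e\to N$ whose image has order $o(s)$, set $\delta(s)=|G|(1-1/o(s))$ and
\[\E_s=\{(g,\omega)\in\E:\ gs(\zeta)g^{-1}=s(\omega\zeta)\text{ for all }\zeta\in\mu_e\}.\]
Let $k_s$ be the fixed field of the image of $\E_s$ in $\Gamma_{S'}$. There is a natural homomorphism $\mu_e\rtimes\E_s\to\E$, and $H^2(\mu_e,\mu)=0$. So the pullback of $b\in B$ is the sum of $b|_{\E_s}$ and the cup product of the tautological $\mu_e$-valued cocycle with a character $\partial_sb:\E_s\to\frac1e\Z/\Z$. For $a$ prime to $e$ we have $\E_{s^a}=\E_s$ and $\partial_{s^a}b=a\,\partial_sb$. For $g\in\E_s$, with image $\bar g\in C$ under the Artin isomorphism, put
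\[w(s,g)=\big(\bar g^{\,\delta(s)},\ b\mapsto\partial_sb(g)\big).\]

\begin{lemma}\label{generators}
The group $V$ is generated by the $w(s,g)$ and the differences of unramified local points at $S'\setminus S$. Each of its elements is a sum $\sum(w(z_v)-w(x_v))$ over finitely many distinct places outside $S$.
\end{lemma}
\begin{proof}
Let $v\notin S$, let $\varpi$ be a uniformizer, and let $\kappa_\varpi:\Gamma_v\to\mu_e$ be its Kummer cocycle. A local point at $v$ is tame, so it has the form $z=(s\circ\kappa_\varpi)u$, where $u$ is an unramified local point with image in $\E_s$. Conversely, any such pair $s,u$ defines a local point. We have $\dd(z)=\dd(u)\varpi^{\delta(s)}$: the valuations agree, and so do the square classes, which are given by the sign of the regular representation. Let $\omega\in\Gamma_v$ represent the Artin symbol of $\varpi$. Pulling back through $\mu_e\rtimes\E_s$, with the sign of $\partial_s$ suitably normalized, we get
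\[w(z)=w(u)+w(s,u(\omega)).\]
By Chebotarev's theorem, every $w(s,g)$ therefore equals $w(z)$ for local points at infinitely many places outside $S'$. As $V$ is finite, any element of the group generated by the $w(s,g)$ is a sum over distinct such places.

It remains to see that, for $v\in S'\setminus S$, the elements $w(u)-w(x_v)$ with $u$ unramified form a group. Let $I_v$ be the inertia group and $P=G\times_{G/N}(\Gamma_v/I_v)$. Since $H^2(I_v,\mu)=0$, a class $b$ has an image in $H^1(P,H^1(I_v,\mu))\subseteq\Hom(P,\Q/\Z)$. Up to sign, $b(u)$ is the value of this character at the Frobenius element of $u$. Likewise $\dd(u)$ is given by the sign of this element. So if $u(\varphi_v)=h\,x_v(\varphi_v)$, then $w(u)-w(x_v)$ is a homomorphism in $h\in N$.
\end{proof}

The existence criterion in the next theorem is a form of Demeio's result \cite{Demeio}.

\begin{teo}\label{main}
We have
\[\rr(x)=\Big\{y\in\cl(k):\ (\iota(y),0)\in\sum_vw(x_v)+V\Big\}.\]
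This set is nonempty exactly when $x$ is unobstructed. It is then a coset of the group $\W=\{y:(\iota(y),0)\in V\}$, which does not depend on $x$. If $N$ has odd order, then
\[\W=\prod_{s:\mu_e\to N}W(k,k_s)^{\delta(s)/2}.\]
\end{teo}
\begin{proof}
For a solution $\pi$ with Steinitz class $y$, Lemma \ref{iota} and reciprocity give $\sum_vw(\pi|_{\Gamma_v})=(\iota(y),0)$. This proves one inclusion.

By duality, $x$ is unobstructed exactly when $\sum w(x_v)+V$ contains an element of the form $(c,0)$. Take any such element. By Lemma \ref{generators} there are a finite set $T\supseteq S'$ and local points $z_v$, $v\in T$, with $z_v=x_v$ on $S$ and $\sum_{v\in T}w(z_v)=(c,0)$. The second coordinate says that \eqref{O} holds for $E$, $T$ and the $z_v$. Theorem \ref{embedding} gives a solution inducing the $z_v$. Its ramified primes outside $T$ split in $L$, so they are trivial in $C$, and its Steinitz class $y$ satisfies $\iota(y)=c$. As $\iota$ is injective, this proves all but the last assertion.

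Let $|N|$ be odd. Then $2w(s,g)-w(s^2,g)=(\bar g^{\,\delta(s)},0)$ lies in $V$. Moreover $\bar g^{\,\delta(s)}=\iota(y^{\delta(s)/2})$, where the image $y$ of $\bar g$ in $\cl(k)$ runs through $W(k,k_s)$. So $\W$ contains the product. Conversely, the sign is trivial on $N$, so differences of unramified points have trivial first coordinate. By Lemma \ref{generators}, $\W$ is contained in the product.
\end{proof}

Suppose that $N=G$ has odd order and that $\tau$ generates the image of $s$. Then $k_s$ is the field $E_{k,G,\tau}\subseteq k(\zeta_{o(\tau)})$ of \cite{CC}, and $\W$ is the group $\W(k,G)$ defined there.

\begin{teo}\label{odd}
For every number field $k$ and every group $G$ of odd order,
\[\rr(k,G)=\bigcup_x\ \W(k,G)\prod_{\p\mid\,|G|}[\p]^{\delta(x_\p)/2},\]
where $x$ runs over the unobstructed families of homomorphisms $x_\p:\Gamma_\p\to G$. The term indexed by $x$ is $\rr(x)$. If $|G|$ is prime to the number of roots of unity in $k$, every family is unobstructed.
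\end{teo}
\begin{proof}
Take for $S$ the places dividing $|G|\infty$. All the $\dd(x_v)$ are squares, so the first coordinate of $\sum w(x_v)$ is $\iota(\prod[\p]^{\delta(x_\p)/2})$. We have just seen that the first coordinates of $V$ lie in $\iota(\W)$. So the formula follows from Theorem \ref{main}. Under the last hypothesis, every family is induced by a global homomorphism by Neukirch's theorem \cite{Neukirch}. Such a family is unobstructed by reciprocity.
\end{proof}

\section{Extensions of odd prime power order}
From now on $l$ is an odd prime and $G$ is a nontrivial $l$-group. Tame $G$-extensions are those unramified above $l$, so Theorem \ref{odd} gives $\rr_t(k,G)=\W(k,G)$. We now look at the cosets contributed by wild ramification.

Let $\p\mid l$ have ramification index $e_\p$ and residue degree $f_\p$ over $\Q$. We recall the filtration of $H^1(k_\p,\F_l)$ by conductor exponents, which follows from local class field theory and \cite[I.5--6]{FV}. Apart from the unramified line, it has a graded piece of dimension $f_\p$ at $b+1$ for each $b$ with
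\[1\leq b<le_\p/(l-1),\qquad l\nmid b.\]
If $\zeta_l\in k_\p$ there is one more piece, of dimension $1$, for $b=le_\p/(l-1)$.

For $z:\Gamma_\p\to G$ let $\ff(z)$ be the least conductor exponent of $\chi\circ z$, where $\chi$ runs over the characters of $G$ of order $l$.

\begin{lemma}\label{congruence}
The number $\delta(z)/(l-1)$ is an integer congruent to $\ff(z)$ modulo $l$. If $G$ is not cyclic, or if $\zeta_l\notin k_\p$, then $\ff(z)\not\equiv1\pmod l$.
\end{lemma}
\begin{proof}
Use the conductor-discriminant formula, and collect Galois conjugate characters. Nonlinear characters, and linear ones of order at least $l^2$, contribute multiples of $l(l-1)$. The characters $G\to\F_l$ are filtered by conductor, and a step from dimension $i$ to dimension $i'>i$ contains $l^{i'}-l^i$ of them. Modulo $l$, the number $(l^{i'}-l^i)/(l-1)$ is $1$ if $i=0$ and $0$ otherwise. This proves the congruence. If $\ff(z)\equiv1$, then $\Hom(G,\F_l)$ injects into the exceptional one-dimensional piece.
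\end{proof}

Let $D_\p(G)$ be the finite set of discriminant exponents of the Galois $G$-algebras over $k_\p$. Put
\[m_\p=\begin{cases}\min(e_\p,\,l-1)&\text{if }f_\p=1,\\ \min(e_\p+1,\,l-1)&\text{if }f_\p>1.\end{cases}\]

\begin{teo}\label{modular}
Let $G$ be the nonabelian group $C(l^n)\rtimes C(l)$, $n\geq2$. For every number field $k$,
\[\rr(k,G)=W(k,l^{n-1})^{\frac{l-1}{2}l}\ \prod_{\p\mid l}\big\{[\p]^{\delta/2}:\ \delta\in D_\p(G)\big\}.\]
If $[\p]\in W(k,l^{n-1})$, the factor at $\p$ may be replaced by
\[\big\{[\p]^{\frac{l-1}{2}a}:\ a=0\text{ or }2\leq a\leq m_\p\big\}.\]
This applies to all $\p\mid l$ if $\zeta_{l^{n-1}}\in k$ or if some prime above $l$ is unramified over $\Q$.
\end{teo}
\begin{proof}
By \eqref{cobbe}, the first factor is $\W(k,G)$. We show that every family $x$ is global up to conjugation, hence unobstructed. By the Grunwald--Wang theorem, some $\chi:\Gamma\to C(l)$ induces the $x_\p$ modulo $C(l^n)$. Let $M$ be $C(l^n)$ with the action of $\Gamma$ through $\chi$. It suffices to see that $H^1(k,M)\to\prod_{\p\mid l}H^1(k_\p,M)$ is onto. The group $\Gamma$ acts on $M'$ through a cyclic quotient. So, by Chebotarev's theorem, a class in $H^1(k,M')$ which is trivial at almost all places is zero. Surjectivity follows by duality, and Theorem \ref{odd} gives the first formula.

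By Lemma \ref{congruence}, it remains to show that the residues of $\ff(z)$ modulo $l$ are $0$ and the integers $a$ with $2\leq a\leq m_\p$. The residue $1$ is excluded by that lemma. If $e_\p\leq l-2$, the largest conductor exponent is $e_\p+1$, and it can equal $\ff(z)$ only if $f_\p\geq2$. So no other residues occur, and the trivial homomorphism gives $0$.

Let $2\leq a\leq m_\p$. Choose $\chi:\Gamma_\p\to C(l)$ of conductor exponent $a$ and define $M$ as before. A class in $H^1(k_\p,M)$, with reduction $\chi'\in H^1(k_\p,\F_l)$, gives a homomorphism $z$. We have $\ff(z)=a$ provided that $\chi$ and $\chi'$ are independent modulo characters of smaller conductor. The cokernel of reduction embeds in $H^2(k_\p,lM)$, which is cyclic by local duality, and zero if $\zeta_l\notin k_\p$. In the latter case a suitable $\chi'$ exists by the definition of $m_\p$. If $\zeta_l\in k_\p$, then $e_\p\geq l-1$ and there are at least two graded pieces above $a$. The image of reduction has codimension at most $1$, so it contains a $\chi'$ of conductor exponent greater than $a$.

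In the two cases of the last sentence, $W(k,l^{n-1})=\cl(k)$.
\end{proof}

The first paragraph of the proof applies equally to the nonabelian group $C(l)^2\rtimes C(l)$ of exponent $l$. So the first formula also holds for this group, with Bruche's factor $W(k,l)^{\frac{l-1}{2}l^2}$ \cite{Bruche} in front. This covers both nonabelian groups of order $l^3$.

We end with two ways in which wild extensions differ from tame ones. Both use the following fields.

\begin{lemma}\label{field}
Let $k_0$ be a number field of degree prime to $l$ with a single prime above $l$. There is an extension $k/k_0$ of degree $l$, with a single and totally ramified prime $\p$ above $l$, and a homomorphism $\alpha:\cl(k)\to\Z/l$ with the following property. If $|G|>l$, then $\alpha$ is trivial on $\W(k,G)$ and $\alpha([\p]^{\delta(z)/2})=\ff(z)$ for all $z:\Gamma_\p\to G$.
\end{lemma}
\begin{proof}
Choose a prime $q\equiv1\pmod l$ modulo which $l$ is not an $l$-th power. Let $F'$ be the compositum of the subfields of degree $l$ of $\Q(\zeta_{l^2})$ and $\Q(\zeta_q)$, and let $F$ be a third subfield of $F'$ of degree $l$. Then $l$ is totally ramified in $F$, the extension $F'/F$ is unramified, and the prime above $l$ is inert in it.

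Put $k=k_0F$, and let $\alpha$ be the Artin map of $k_0F'/k$, normalized by $\alpha([\p]^{(l-1)/2})=1$. It kills the $l$-th powers and $W(k,l^2)$. If $s$ is not onto $G$, then $l\mid\delta(s)$. If it is onto, then $G$ is cyclic and $k_s\supseteq k(\zeta_{l^2})$. So $\alpha$ kills $\W(k,G)$, and we conclude by Lemma \ref{congruence}.
\end{proof}

For the cyclic case of the next theorem, compare \cite{Long71} and \cite{Long75}.

\begin{teo}\label{notgroup}
Let $G$ be a nontrivial $l$-group. Then $\rr(k,G)$ is a subgroup of $\cl(k)$ for every number field $k$ if and only if $|G|=l$.
\end{teo}
\begin{proof}
Let $|G|=l$. All families are unobstructed by the Grunwald--Wang theorem, and $\W(k,G)=W(k,l)^{(l-1)/2}$. The index $h$ of $W(k,l)$ is the degree of an unramified subextension of $k(\zeta_l)/k$, so $h\leq\min(e_\p,l-1)$ for all $\p\mid l$. The conductor exponents $2,\dots,h+1$ therefore all occur at $\p$. Thus $\rr(k,G)$ is the group generated by $\W(k,G)$ and the $[\p]^{(l-1)/2}$.

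Let $|G|>l$. Apply Lemma \ref{field} to a field $k_0$ in which $l$ is inert and whose degree is at least the number of generators of $G$. Then $e_\p=l$, so $\zeta_l\notin k_\p$ and the maximal pro-$l$ quotient of $\Gamma_\p$ is free \cite[VII.5]{NSW}. Hence there is $z$ with $\ff(z)=2$, and it is unobstructed because $\zeta_l\notin k$. By Theorem \ref{odd} and Lemma \ref{congruence}, $\alpha(\rr(k,G))$ contains $2$ but not $1$. So it is not a subgroup of $\Z/l$.
\end{proof}

The group in our last example is of the kind studied by Bogomolov \cite{Bogomolov}. For related counterexamples to the Grunwald problem see \cite{DLAN}.

\begin{prop}\label{obstruction}
For every odd prime $l$ there are an $l$-group $G$ and a number field $k$ for which the formula of Theorem \ref{odd} becomes false if $x$ runs over all families.
\end{prop}
\begin{proof}
Apply Lemma \ref{field} to $k_0=\Q(\zeta_l)$. Under the cup product, $H^1(k_\p,\F_l)$ is a symplectic space of dimension $2g=l(l-1)+2\geq8$. The orthogonal space of the unramified line contains the characters of conductor exponent $2$. Choose in it a complement $X$ of that line which contains such a character. The cup product restricts to a nondegenerate form $\omega\in\wedge^2X^*$, and $\dim X=2g-2$.

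Let $G$ be the central extension of $X^*$ by $\wedge^2X^*/\langle\omega\rangle$ with cocycle $(a,a')\mapsto a\wedge a'$. Over a field $F$, a linear map $j:X\to H^1(F,\F_l)$ comes from a homomorphism to $G$ exactly when there is $c\in H^2(F,\F_l)$ with
\[j(\chi)\cup j(\chi')=\omega(\chi,\chi')\,c\qquad\text{for all }\chi,\chi'\in X.\]
So the inclusion of $X$ gives $z:\Gamma_\p\to G$ with $\ff(z)=2$.

Now consider a global $G$-extension, and view its class $c$ in the Brauer group of $k$. At a place $v\neq\p$ we have $\dim H^1(k_v,\F_l)\leq2<\dim X$, so $c_v=0$. By reciprocity $c_\p=0$. Thus the image of $X$ in $H^1(k_\p,\F_l)$ is isotropic, of dimension at most $g<\dim X$. Some character of $G$ of order $l$ therefore becomes trivial at $\p$, and $\ff=0$ there. Hence $\rr(k,G)\subseteq\ker\alpha$, whereas $\alpha([\p]^{\delta(z)/2})=2$.
\end{proof}

\end{document}
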